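\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\bt}{{\bf t}}
\newcommand{\p}{\partial}
\newcommand{\inte}{{\rm int}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Uniqueness for Maxwell's Equations]
{Maxwell's Equations with Scalar Impedance:\\
A short proof of uniqueness from local boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} Kurylev, Lassas and Somersalo proved that a compact
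Riemannian $3$-manifold with a scalar wave impedance is determined by
the admittance map on any open part of its boundary, observed for
longer than twice the time that waves from this part need to fill the
manifold. We give a short proof of their theorem. Equal data yield a
unitary operator between the fields of two media. Its product with the
Maxwell operator is local, because this product and its adjoint satisfy
the same one-sided bound on supports. Locality gives an isometry of the
manifolds, and the equation $dB=0$ then gives equality of the
impedances.

\noindent
{\bf Keywords:} Maxwell's equations, admittance map, partial data,
unique continuation.

\section*{Introduction}

This paper concerns the determination of an electromagnetic medium from
time-dependent measurements on a piece of its boundary. In a bounded
domain of $\R^3$ the electric and magnetic fields obey
\begin{equation}\label{euclid}
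 \epsilon E_t={\rm curl}\,H,\qquad \mu H_t=-{\rm curl}\,E,
\end{equation}
with smooth, symmetric, positive definite matrices $\epsilon(x)$ and
$\mu(x)$. The medium has a {\em scalar wave impedance} $\alpha(x)>0$ if
$\mu=\alpha^2\epsilon$. Let $*$ be the Hodge operator of the travel time
metric $g^{jk}=(\alpha\epsilon)^{jk}/\det(\alpha\epsilon)$, and regard
$E$ and $H$ as 1-forms. Then (\ref{euclid}) becomes
\begin{equation}\label{maxwell}
 E_t=\alpha*dH,\qquad H_t=-\alpha^{-1}*dE,
\end{equation}
which makes sense on any oriented Riemannian $3$-manifold $M$. Kurylev,
Lassas and Somersalo \cite{KLS1}, see also \cite{KLS2}, showed that
$(M,g,\alpha)$ is determined by the map from tangential electric to
tangential magnetic fields, given on an open set $\Gamma\subset\p M$ and
on a sufficiently long finite time interval.

Before their work, isotropic parameters had been determined from
fixed-frequency data \cite{OPS}, and the wave speed or the metric had
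been found near the boundary from time-domain data \cite{BG,BIPS}. The
last two papers, like \cite{KLS1}, use the boundary control method
\cite{Be1,BK,KKL}. Later, Belishev and Demchenko treated the case
$\alpha=1$ with data on the whole boundary in a time-optimal setting
\cite{BD1}, and recovered the topology from a $C^*$-algebra \cite{BD2}.
Dirac operators and connection Laplacians are studied in \cite{KL,KOP}.
For static measurements, uniqueness in the smooth anisotropic Calder\'on
problem has recently been announced \cite{OA}. We know of no proof of
the full theorem of \cite{KLS1} other than that of its authors.

Their proof continues the data in time and finds the boundary distance
functions from local controllability. It then builds sequences of
generalized sources whose waves focus at a point, and fixes their
polarization by a WKB expansion of Green's function. For partial data
the admittance map is transferred to interior spheres and the whole
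construction is repeated. A basic obstacle is that electromagnetic
fields are divergence free and so cannot be cut off.

We avoid these constructions by comparing two media directly. The energy
identity gives a unitary operator $U$ between their spaces of fields,
which intertwines the Maxwell operators $\M_1$ and $\M_2$. We then study
$U\M_1$ instead of $U$. This operator acts on potentials, which can be
cut off freely. By unique continuation it cannot move a support closer
to an observation point. Its adjoint is $-U^{-1}\M_2$, an operator of
the same kind, so it cannot move a support farther away either. This is
Lemma \ref{support}, the main point of the paper. The rest is a scaling
argument and elementary geometry.

Several ingredients are borrowed. Chapter 1 is a reduced form of
material in \cite{KLS1}, and the use of $dB=0$ and of the energy at the
end of the proof also comes from there. That boundary data fix the
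dynamics up to unitary equivalence is a basic principle of the boundary
control method, see \cite{Be2,BD2,KL}. Labelling points by distance
functions goes back to \cite{Ku}, and continuation from ball to ball to
\cite{KK,KKL}; see \cite{HLOS} for distances to an interior open set.
The scaling in Lemma \ref{point} is modelled on the proof of Peetre's
theorem \cite{Pe}. An intertwining operator is shown to come from an
isometry in \cite{ABE}, under the assumption that it preserves order.

The outcome is as follows.
\begin{enumerate}
\item We prove the theorem of \cite{KLS1} for arbitrary $\Gamma$ and with
the same observation time (Theorem \ref{main}). The condition on the
time is imposed on only one of the two media.
\item Apart from standard facts on the direct problem, the proof uses
one quoted result, Tataru's unique continuation theorem, on which
\cite{KLS1} also rests. No uniqueness theorem for another inverse
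problem is used.
\item The results for anisotropic and isotropic domains in $\R^3$ follow
(Corollary \ref{domains}).
\end{enumerate}

\section{Electromagnetic waves on a manifold}

This chapter recalls the direct problem and draws two consequences from
unique continuation, a formula for arrival times and a density
statement.

\subsection{The Maxwell operator}

A {\em medium} $(M,g,\alpha)$ is a smooth, compact, connected, oriented
Riemannian $3$-manifold with non-empty boundary, together with a smooth
function $\alpha>0$. We write $\tau$ for the distance in $M$, with
$\tau(\cdot,\emptyset)=\infty$, and $\bt$ for the pull-back of forms to
$\p M$. A {\em field} is a pair $\omega=(E,H)$ of real 1-forms. Its
fluxes and its norm in ${\bf L}^2$ are
\[
 D=\alpha^{-1}*E,\quad B=\alpha*H,\qquad
 \|\omega\|^2=\int_M\big(\alpha^{-1}|E|^2+\alpha|H|^2\big)\,dV_g .
\]
The equation $\omega(x)=0$ always refers to all six components. At a
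boundary point it says that $\bt E$, $\bt H$, $\bt D$ and $\bt B$ vanish
there.

The operator
\[
 \M(E,H)=(\alpha*dH,\,-\alpha^{-1}*dE),
\]
with $\Dom(\M)=\{\omega\in{\bf L}^2: dE,dH\in L^2,\ \bt E=0\}$, is
skew-adjoint. Its domain is preserved under multiplication by smooth
functions. We put $\omega(t)=e^{t\M}\omega$. Since
$2|E||H|\le\alpha^{-1}|E|^2+\alpha|H|^2$, the usual local energy estimate
gives the finite speed of propagation,
\begin{equation}\label{speed}
 \supp\omega(t)\subset\{x\in M:\tau(x,\supp\omega)\le|t|\}.
\end{equation}

We work in the spaces
\[
 Y=(\Ker\M)^\perp,\qquad Y^\infty=Y\cap\bigcap_{k\ge1}\Dom(\M^k),
\]
which are invariant under $e^{t\M}$. As $Y$ is the closure of the range
of $\M$, its elements satisfy $dD=dB=0$ and $\bt B=0$. Recall the
Gaffney--Friedrichs regularity theorem \cite{Sc}: if a 1-form $u\in L^2$
has $du$ and $d*u$ in the Sobolev space ${\bf H}^k$, and $\bt u=0$ or
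$\bt*u=0$, then $u\in{\bf H}^{k+1}$, with the corresponding estimate.
Together with Rellich's theorem it shows that $\M$ has a bounded inverse
on $Y$ and that
\begin{equation}\label{elliptic}
 \|\omega\|_{{\bf H}^k}\le C_k\|\M^k\omega\|,\qquad\omega\in Y^\infty .
\end{equation}
Thus $\M Y^\infty=Y^\infty$, and for $\omega\in Y^\infty$ the wave
$\omega(x,t)$ is smooth on $M\times\R$. Also $\M\psi\in Y^\infty$ for
every smooth field $\psi$ supported in $M^\inte$.

Take $\varphi_\sigma\in C_0^\infty(]-\sigma,\sigma[)$ non-negative with
integral one, and let $J_\sigma\omega=\int\varphi_\sigma(s)\omega(s)\,ds$.
If $\omega\in Y$, then $J_\sigma\omega\in Y^\infty$ and
$J_\sigma\omega\to\omega$ in ${\bf L}^2$ as $\sigma\to0$. This
convergence and (\ref{speed}) give
\begin{equation}\label{mollify}
 \lim_{\sigma\to0}\tau(p,\supp J_\sigma\omega)=\tau(p,\supp\omega),
 \qquad p\in M.
\end{equation}

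\subsection{Unique continuation and arrival times}

We use Tataru's theorem \cite{Ta} in its version for systems with scalar
principal part \cite{EINT,ET}, as stated in \cite[Theorem 2.3]{KOP}.

\begin{theorem}\label{tataru}
Let $(N,g)$ be a smooth compact connected Riemannian manifold with
boundary. Let $P$ be a formally self-adjoint second order differential
operator on a Hermitian vector bundle over $N$, with smooth coefficients
and principal symbol $|\xi|_g^2\,I$. If a smooth solution of
$w_{tt}+Pw=0$ has zero Cauchy data on $O\times]-r,r[$, where
$O\subset\p N$ is open, then $w(x,0)=0$ whenever ${\rm dist}(x,O)<r$.
\end{theorem}

\begin{lemma}\label{arrival}
Let $\omega\in Y^\infty$, and let $O$ be a non-empty open subset of
$\p M$ or of $M^\inte$. Then
\[
 \tau(O,\supp\omega)
 =\inf\{|t|:\ \omega(x,t)\ne0\ \hbox{for some }x\in O\}.
\]
\end{lemma}

{\em Proof:} The inequality $\le$ follows from (\ref{speed}).
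Conversely, let $\omega=0$ on $O\times]-r,r[$. Denote by $\delta_\alpha$
the formal adjoint of $d$ for the measure $\alpha^{-1}dV_g$. By
(\ref{maxwell}) and $dD=0$,
\[
 E_{tt}+(\delta_\alpha d+d\delta_\alpha)E=0,
\]
and $H$ solves the same equation with $\alpha^{-1}$ in place of $\alpha$.

Suppose $O\subset\p M$. On $O\times]-r,r[$ the tangential derivatives of
$E$ vanish. So do $dE$ and $d*E$, by (\ref{maxwell}) and $dD=0$. Hence
the normal derivative of $E$ vanishes there, and the same holds for $H$.
Theorem \ref{tataru} gives $\omega(x,0)=0$ for $\tau(x,O)<r$. If
$O\subset M^\inte$, we reach the same conclusion by removing from $M$ a
small ball about an arbitrary point of $O$ and applying the theorem to
the new boundary sphere.
\hfill$\Box$

\subsection{Boundary sources and controllability}

Let $\Gamma\subset\p M$ be open and non-empty, and put
$\rad_\Gamma(M)=\max_{x\in M}\tau(x,\Gamma)$. For an open interval $I$,
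let $\F(I)$ be the space of smooth time-dependent 1-forms on $\p M$ with
compact support in $\Gamma\times I$. For $f\in\F(\R)$ there is a unique
smooth solution $\omega^f=(E^f,H^f)$ of (\ref{maxwell}) which vanishes
for large negative $t$ and has $\bt E^f=f$. (Subtract an extension of
$f$, and use Duhamel's formula and the regularity theorem above.)

\begin{definition}
The local admittance map is
\[
 \cZ^T_\Gamma f=\bt H^f|_{\Gamma\times]0,T[},\qquad f\in\F(]0,T[).
\]
\end{definition}

This is the map of \cite{KLS1}, where $E$ and $B$ are called $\omega^1$
and $\omega^2$, restricted to compactly supported sources.

After the source has ceased, $\omega^f_t(t)=\M\omega^f(t)$ lies in $Y$
and evolves by the group. Hence
\[
 Wf=e^{-t\M}\omega^f_t(t)\in Y
\]
is the same for all such $t$, and
\begin{equation}\label{shift}
 e^{s\M}Wf=W\big(f(\cdot+s)\big).
\end{equation}
By Stokes' formula, any two smooth solutions of (\ref{maxwell}) satisfy
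Poynting's identity
\[
 \frac d{dt}(\omega,\omega')=-\int_{\p M}(E\wedge H'+E'\wedge H).
\]
Since $\omega^f_t=\omega^{f_t}$, integration in time gives
\begin{align}
 \|Wf\|^2&=-2\int_0^T\!\!\int_\Gamma f_t\wedge\cZ^T_\Gamma f_t\;dt,
 && f\in\F(]0,T[),\label{energy}\\
 (Wf,\omega)&=\int_\R\int_\Gamma f\wedge H_t\;dt,
 && f\in\F(\R),\ \omega\in Y^\infty,\label{dual}
\end{align}
where $\omega(t)=(E(t),H(t))$.

\begin{lemma}\label{dense}
If $I$ is longer than $2\rad_\Gamma(M)$, then $W\F(I)$ is dense in $Y$.
\end{lemma}

{\em Proof:} Let $\omega\in Y$ be orthogonal to $W\F(I)$. By
(\ref{shift}), $J_\sigma\omega$ has the same property with $I$ shortened
by $\sigma$ at each end. So we may assume $\omega\in Y^\infty$. By
(\ref{dual}), $\bt H_t=0$ on $\Gamma\times I$. Hence $\bt H_{tt}=0$ and
$\bt D_{tt}=d\,\bt H_t=0$ there. As $\bt E$ and $\bt B$ vanish
identically, $\omega_{tt}=0$ on $\Gamma\times I$. If $t_0$ is the
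midpoint of $I$, which we may take bounded, Lemma \ref{arrival} shows
that $\M^2\omega(t_0)=\omega_{tt}(t_0)$ vanishes on all of $M$. Thus
$\omega=0$.
\hfill$\Box$

\section{Inverse problem}

Consider two media whose boundaries share a non-empty open set $\Gamma$.
This means that open subsets of the two boundaries are identified by a
diffeomorphism. No metric or orientation on $\Gamma$ is given. Objects
belonging to the two media carry the indices $1$ and $2$.

\begin{theorem}\label{main}
Suppose that $\cZ^T_{\Gamma,1}=\cZ^T_{\Gamma,2}$ for some
$T>2\rad_\Gamma(M_1)$. Then there is an orientation preserving
diffeomorphism $\Phi:M_1\to M_2$ with
\[
 \Phi|_\Gamma={\rm id},\qquad g_1=\Phi^*g_2,\qquad
 \alpha_1=\alpha_2\circ\Phi .
\]
\end{theorem}

Data on the whole boundary are the case $\Gamma=\p M_1$. We first
construct the operator $U$ and study how it moves supports. This gives
$\Phi$, after which we compare the impedances.

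\subsection{The intertwining operator}

\begin{proposition}\label{unitary}
The two media induce the same orientation on $\Gamma$. There is a
unitary operator $U:Y_1\to Y_2$ with $Ue^{t\M_1}=e^{t\M_2}U$ for all
$t$. It maps $Y_1^\infty$ onto $Y_2^\infty$, and if
$\omega=(E,H)\in Y_1^\infty$ and $U\omega=(E',H')$, then
\begin{equation}\label{traces}
 \bt H'=\bt H,\qquad\bt D'=\bt D\qquad\hbox{on }\Gamma.
\end{equation}
\end{proposition}

{\em Proof:} By a partition of unity in time, every source is a finite
sum of translates of sources in $\F(]0,T[)$. If the orientations were
opposite on a component $\Gamma'$ of $\Gamma$, then (\ref{energy}) would
give $\|W_1f\|^2=-\|W_2f\|^2$ for $f$ supported in $\Gamma'\times]0,T[$.
By (\ref{shift}), $W_1$ would vanish on all sources on $\Gamma'$,
contrary to Lemma \ref{dense} for $\Gamma'$.

Hence $\|W_1f\|=\|W_2f\|$ for $f\in\F(]0,T[)$. By Lemma \ref{dense}, the
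rule $UW_1f=W_2f$ defines an isometry of $Y_1$ into $Y_2$. Choose
$\sigma>0$ with $T-2\sigma>2\rad_\Gamma(M_1)$. For $|s|<\sigma$, formula
(\ref{shift}) gives $Ue^{s\M_1}=e^{s\M_2}U$ on the dense set
$W_1\F(]\sigma,T-\sigma[)$. By continuity and the group law this holds
on $Y_1$ for all $s$. It follows that $UW_1f=W_2f$ for all $f\in\F(\R)$,
so $U$ is onto by Lemma \ref{dense} for $M_2$. A unitary operator which
intertwines the groups intertwines their generators, whence
$UY_1^\infty=Y_2^\infty$.

For $\omega\in Y_1^\infty$ we have $(W_1f,\omega)=(W_2f,U\omega)$, so
(\ref{dual}) gives $\bt H_t=\bt H'_t$ on $\Gamma\times\R$. At $t=0$ this
is the first equation of (\ref{traces}) for $\M_1\omega$, which is an
arbitrary element of $Y_1^\infty$. Applying $d$ to the first equation
for $\omega$ gives the second one for $\M_1\omega$.
\hfill$\Box$

\smallskip
From now on we use only this proposition, so the roles of the two media
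are symmetric.

\subsection{Locality}

\begin{definition}
Let $\cP$ be the set of pairs $(p,q)\in M_1\times M_2$ such that
\begin{equation}\label{pair}
 \tau_1(p,\supp\omega)=\tau_2(q,\supp U\omega)
 \qquad\hbox{for all }\omega\in Y_1.
\end{equation}
Points $x\in M_1$ and $y\in M_2$ are {\em related}, $x\sim y$, if
\[
 \tau_1(p,x)=\tau_2(q,y)\qquad\hbox{for all }(p,q)\in\cP.
\]
\end{definition}

Both $\cP$ and the relation $\sim$ are closed in $M_1\times M_2$. The
first lemma provides pairs in $\cP$.

\begin{lemma}\label{pairs}
Let $O_j$ be open in $\p M_j$ or in $M_j^\inte$, and let
$\Psi:O_1\to O_2$ be a homeomorphism such that
\begin{equation}\label{zeros}
 \omega(x)=0\iff(U\omega)(\Psi x)=0,
 \qquad x\in O_1,\ \omega\in Y_1^\infty .
\end{equation}
Then the graph of $\Psi$ lies in $\cP$. In particular, $(z,z)\in\cP$ for
all $z\in\Gamma$.
\end{lemma}

{\em Proof:} Let $\omega\in Y_1^\infty$ and $p\in O_1$, and let
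$O\subset O_1$ be an open neighbourhood of $p$. By (\ref{zeros}) for the
fields $\omega(t)$ and by Lemma \ref{arrival},
\[
 \tau_1(O,\supp\omega)=\tau_2(\Psi O,\supp U\omega).
\]
Shrinking $O$ to $p$ gives (\ref{pair}) with $q=\Psi p$. It extends to
$\omega\in Y_1$ by (\ref{mollify}), since $UJ_\sigma=J_\sigma U$. The
identity map of $\Gamma$ satisfies (\ref{zeros}) by (\ref{traces}),
because $\bt E$ and $\bt B$ vanish for all fields in $Y_j^\infty$.
\hfill$\Box$

\begin{lemma}\label{support}
Let $\psi\in\Dom(\M_1)$. Every point of $\supp U\M_1\psi$ is related to
some point of $\supp\psi$.
\end{lemma}

{\em Proof:} Suppose that $y\in M_2$ is related to no point of
$\supp\psi$. For each $x\in\supp\psi$ there is $(p,q)\in\cP$ with
$\tau_1(p,x)\ne\tau_2(q,y)$. So there are a number $r$ and open
neighbourhoods $V_1$ of $x$ and $V_2$ of $y$ such that either
\begin{enumerate}
\item[(i)] $\tau_1(p,\cdot)>r$ on $V_1$ and $\tau_2(q,\cdot)<r$ on
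$V_2$, or
\item[(ii)] $\tau_1(p,\cdot)<r$ on $V_1$ and $\tau_2(q,\cdot)>r$ on
$V_2$.
\end{enumerate}
By a finite partition of unity it suffices to show that $U\M_1\psi=0$ in
$V_2$ when $\supp\psi\subset V_1$.

In case (i) this follows from (\ref{pair}) with $\omega=\M_1\psi$. In
case (ii), let $\phi$ be a smooth field supported in $V_2\cap M_2^\inte$.
Then (\ref{pair}) with $\omega=U^{-1}\M_2\phi$ shows that this field
vanishes in $V_1$. Let $\psi_0$ be the orthogonal projection of $\psi$
onto $Y_1$. Since $\M_1\psi=\M_1\psi_0$,
\begin{align*}
 (U\M_1\psi,\phi)&=(\M_2U\psi_0,\phi)=-(\psi_0,U^{-1}\M_2\phi)\\
 &=-(\psi,U^{-1}\M_2\phi)=0.
\end{align*}
As $\phi$ is arbitrary, the claim follows.
\hfill$\Box$

\smallskip
Any neighbourhood of a point of $M_1$ contains the support of a smooth
$\psi\in\Dom(\M_1)$ with $\M_1\psi\ne0$. By Lemma \ref{support} and
compactness, {\em every point of $M_1$ is related to some point of
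$M_2$}, and vice versa. If $(p,q)\in\cP$ and $p\sim y$, then
$\tau_2(q,y)=\tau_1(p,p)=0$. With the symmetric statement, this shows
that $p$ and $q$ are related to each other and to no other points.
Consequently {\em $\cP$ is the graph of a distance preserving map}
$\Phi$ from a closed subset of $M_1$ into $M_2$, and
$\Phi|_\Gamma={\rm id}$.

To enlarge the domain of $\Phi$ we pass from supports to point values.

\begin{lemma}\label{point}
Suppose that $x\in M_1^\inte$ is the only point related to $y\in M_2$.
If $\omega\in Y_1^\infty$ and $\omega(x)=0$, then $(U\omega)(y)=0$.
\end{lemma}

{\em Proof:} Write $\omega=\M_1\psi$ with $\psi=(a,b)\in Y_1^\infty$, and
take coordinates $\xi$ centred at $x$. Since $da$ and $db$ vanish at $x$,
the first order Taylor polynomials of $a$ and $b$ are closed forms. Near
$x$ they equal $du$ and $dv$ for some $u,v\in C_0^\infty(M_1^\inte)$.
Subtracting $(du,dv)\in\Ker\M_1$ from $\psi$, we arrange that
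$\psi=O(|\xi|^2)$.

Let $\psi_\sigma=\chi(\xi/\sigma)\psi$, where $\chi\in C_0^\infty(\R^3)$
equals one near the origin. The derivatives of $\psi_\sigma$ of order at
most three are $O(\sigma^{-1})$, and its support has volume
$O(\sigma^3)$. Hence $\|\psi_\sigma\|_{{\bf H}^3}=O(\sigma^{1/2})$. By
Lemma \ref{support} for $\psi-\psi_\sigma$, the smooth fields $U\omega$
and $U\M_1\psi_\sigma$ agree near $y$. Sobolev's inequality and
(\ref{elliptic}) now give
\[
 |(U\omega)(y)|\le C\|\M_2^2U\M_1\psi_\sigma\|
 =C\|\M_1^3\psi_\sigma\|=O(\sigma^{1/2}),
\]
and we let $\sigma\to0$.
\hfill$\Box$

\smallskip
Lemma \ref{point}, applied to both $U$ and $U^{-1}$, gives
(\ref{zeros}) in the following situation. Lemma \ref{pairs} then
applies.

\begin{corollary}\label{extend}
Let $\Psi:V_1\to V_2$ be a diffeomorphism between open sets
$V_j\subset M_j^\inte$. Suppose that, for each $x\in V_1$, the points $x$
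and $\Psi x$ are related only to each other. Then $\Phi$ is defined on
$V_1$ and equals $\Psi$ there.
\end{corollary}

\subsection{Determination of the manifold}

\begin{proposition}\label{isometry}
The map $\Phi$ is defined on all of $M_1$ and is a smooth orientation
preserving isometry onto $M_2$.
\end{proposition}

{\em Proof:} Let $\Omega$ be the open set of points of $M_1^\inte$ near
which $\Phi$ is defined and is a diffeomorphism onto an open subset of
$M_2^\inte$.

{\em 1. The set $\Omega$ is not empty.} Let $\gamma^j_z$ be the inward
unit speed normal geodesic from $z\in\p M_j$. Fix a non-empty open set
$\Gamma_0$ with compact closure in $\Gamma$. Choose $\sigma>0$ so small
that, for $j=1,2$, boundary normal coordinates are valid up to distance
$\sigma$ from $\p M_j$ and
$\tau_j(\Gamma_0,\p M_j\setminus\Gamma)>2\sigma$.

Let $x=\gamma^1_z(s)$ with $z\in\Gamma_0$ and $0<s<\sigma$, and let
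$x\sim y$. For $z'\in\Gamma$ we have $\tau_2(z',y)=\tau_1(z',x)\ge s$,
with equality at $z'=z$. For $z'\in\p M_2\setminus\Gamma$ we have
$\tau_2(z',y)>2\sigma-s>s$. Thus $z$ is a nearest boundary point to $y$,
and $y=\gamma^2_z(s)$. By symmetry, Corollary \ref{extend} applies to the
map $\gamma^1_z(s)\mapsto\gamma^2_z(s)$.

{\em 2. The set $\Omega$ is all of $M_1^\inte$.} Embed each $M_j$ in a
closed Riemannian $3$-manifold, and let $\rho_0>0$ be less than the two
injectivity radii. For $p\in\Omega$ put
\[
 q=\Phi p,\qquad L=d\Phi_p,\qquad \rho=\min\{\rho_0,\tau_1(p,\p M_1)\}.
\]
We show that $\Omega$ contains the open ball of radius $\rho$ about $p$.

Let $x=\exp_p(sv)$ with $|v|=1$ and $0<s<\rho$, and take any $y$ with
$x\sim y$. Near $p$ the map $\Phi$ is a Riemannian isometry, so for
small $t>0$ it sends $\exp_p(tv)$ to $q'=\exp_q(tLv)$. Therefore
\[
 \tau_2(q,y)=s,\qquad\tau_2(q',y)=s-t.
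\]
The geodesic segment from $q$ to $q'$, followed by a shortest path from
$q'$ to $y$, is thus a shortest path of length $s$. Until it meets
$\p M_2$, it is the geodesic with initial velocity $Lv$.

This forces $b:=\tau_2(q,\p M_2)\ge\rho$. Otherwise take $b<s<\rho$, and
choose $v$ so that $\exp_q(bLv)$ is a boundary point nearest to $q$. The
path then meets $\p M_2$ orthogonally at time $b$ and continues in $M_2$.
It turns there by at least a right angle and can be shortened by cutting
the corner, a contradiction.

It follows that $y=\exp_q(sLv)$. The same argument with the media
interchanged shows that $x$ is the only point related to $y$. So
Corollary \ref{extend} applies to $\exp_q\circ L\circ\exp_p^{-1}$ on the
ball of radius $\rho$. Since $\rho$ is a positive continuous function of
$p\in M_1^\inte$, the set $\Omega$ is closed in the connected manifold
$M_1^\inte$, and hence equal to it.

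{\em 3. The boundary.} By symmetry, $\Phi$ maps $M_1^\inte$ onto
$M_2^\inte$. As $\cP$ is compact, $\Phi$ is a distance preserving
bijection of $M_1$ onto $M_2$. It preserves shortest paths to the
boundary, so
\[
 \Phi(\gamma^1_z(s))=\gamma^2_{\Phi z}(s),
 \qquad z\in\p M_1,\quad 0\le s<\sigma .
\]
For one fixed $s>0$ this shows that $\Phi:\p M_1\to\p M_2$ is a
diffeomorphism. The same formula then shows that $\Phi$ is a
diffeomorphism up to the boundary. It preserves orientation because it
does so on $\Gamma$.
\hfill$\Box$

\subsection{Determination of the wave impedance}

We identify the two oriented Riemannian manifolds by $\Phi$ and call
them $(M,g)$. Each point is now related only to itself, so Lemma
\ref{point} applies with $y=x$ at every interior point. We need one
elementary fact about forms.

\begin{lemma}\label{closed}
Let $K$ be a smooth endomorphism of the bundle $\Lambda^2T^*M^\inte$
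which takes locally defined closed forms to closed forms. Then $K$ is a
constant multiple of the identity.
\end{lemma}

{\em Proof:} Let $\beta=du\wedge dv$. The forms $\beta$, $u\beta$ and
$v\beta$ are closed, hence so are $K\beta$, $uK\beta$ and $vK\beta$. Thus
$du\wedge K\beta=dv\wedge K\beta=0$, and $K\beta$ is proportional to
$\beta$ wherever $\beta\ne0$. In dimension three every 2-covector is a
value of such a $\beta$, so $K=c(x)I$. Finally $dc\wedge\beta=0$ for all
these $\beta$, so $dc=0$.
\hfill$\Box$

\smallskip
{\em End of the proof of Theorem \ref{main}:} Consider the purely
magnetic fields $\omega=(0,H)\in Y_1^\infty$. Let $B=\alpha_1*H$, and let
$D'$, $B'$ be the fluxes of $U\omega=(E',H')$. Taking
$\omega=-\M_1(a,0)$, we obtain $B=da$ for any smooth 1-form $a$ supported
in $M^\inte$. Hence, near an interior point, $B$ can be any closed form.

By Lemma \ref{point}, $B'(x)$ and $D'(x)$ are linear functions of $B(x)$.
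These functions depend smoothly on $x$, as we see by taking
$B=dx^j\wedge dx^k$ locally. Since $B'$ and $D'$ are closed, Lemma
\ref{closed} gives constants $c$ and $c'$ with
\[
 B'=cB,\qquad D'=c'B.
\]
Equivalently, $\alpha_2H'=c\,\alpha_1H$ and $E'=c'\alpha_1\alpha_2H$. By
continuity these equations hold on all of $M$.

Some field $(E,H)\in Y_1^\infty$ has $\bt H(z)\ne0$ at a point
$z\in\Gamma$, for otherwise (\ref{dual}) and Lemma \ref{dense} would give
$Y_1^\infty=\{0\}$. We may take $E=0$, because the map
$(E,H)\mapsto(-E,H)$ anticommutes with $\M_1$ and so preserves
$Y_1^\infty$. For this field, the equations $\bt E'=0$ and $\bt H'=\bt H$
at $z$ give
\[
 c'=0,\qquad c=\alpha_2(z)/\alpha_1(z).
\]
Since $U$ is unitary, we now have
\[
 \int_M\alpha_1^{-1}|B|^2\,dV_g=c^2\int_M\alpha_2^{-1}|B|^2\,dV_g
\]
for all the above $B$. A non-zero $B$ can be supported in any given
ball, so $\alpha_2=c^2\alpha_1$ on $M$. At $z$ this reads $c=c^2$. As
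$c>0$, we get $c=1$ and $\alpha_1=\alpha_2$.
\hfill$\Box$

\subsection{Domains in $\R^3$}

\begin{corollary}\label{domains}
Let $M_1,M_2\subset\R^3$ be the closures of bounded smooth domains, with
parameters $\epsilon_j$ and $\mu_j=\alpha_j^2\epsilon_j$. Let
$\Gamma\ne\emptyset$ be open in both boundaries, and let
$T>2\rad_\Gamma(M_1)$. Then $\cZ^T_{\Gamma,1}=\cZ^T_{\Gamma,2}$ if and
only if there is a diffeomorphism $\Phi:M_1\to M_2$ with
$\Phi|_\Gamma={\rm id}$, $\det D\Phi>0$ and
\[
 \epsilon_2\circ\Phi=\frac{D\Phi\,\epsilon_1\,D\Phi^{\rm T}}{\det D\Phi},
 \qquad
 \mu_2\circ\Phi=\frac{D\Phi\,\mu_1\,D\Phi^{\rm T}}{\det D\Phi}.
\]
If the maps coincide and all four parameters are scalar, then
$M_1=M_2$, $\epsilon_1=\epsilon_2$ and $\mu_1=\mu_2$.
\end{corollary}

{\em Proof:} We have
$\alpha\epsilon=\alpha^{-1}\mu=(\det g)^{1/2}g^{-1}$. So the displayed
equations are equivalent to $g_1=\Phi^*g_2$ and
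$\alpha_1=\alpha_2\circ\Phi$. The first claim follows from Theorem
\ref{main} and the invariance of (\ref{maxwell}). For scalar parameters
$\Phi$ is conformal, hence a M\"obius transformation by Liouville's
theorem. It preserves orientation and fixes a piece of surface
pointwise, so it is the identity.
\hfill$\Box$

\subsection{Outlook}

The argument compares two media and proves the uniqueness asserted by
the theorem. It does not supply a procedure that builds $(M,g,\alpha)$
from the data, as the constructions of \cite{KLS1} do in principle. Nor
does it give stability, which would require quantitative forms of
Theorem \ref{tataru} and Proposition \ref{unitary}.

\end{document}
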